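# Hunt's hypothesis fails only through hidden uniform motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Getoor asked which Lévy processes satisfy Hunt's hypothesis (H), that semipolar sets are polar. He conjectured that the exceptions resemble uniform motion, but did not specify them. We identify them. An arbitrary Lévy process $X$ in $\mathbb R^d$ fails (H) if and only if, for some Borel function $\tau$, the path $\tau(X_t)$ has approximate derivative one on a non-negligible set of times. We also prove a converse to the Kanda–Forst–Rao theorem. On the line, we show that Getoor's conjecture holds in its literal form for monotone Lévy densities, and that (H) can fail for processes of unbounded variation.

## 1. Introduction

Let $X$ be a Lévy process in $\mathbb R^d$ with Gaussian covariance $Q$, Lévy measure $\nu$ and exponent $\psi$, so that $E_0e^{iz\cdot X_t}=e^{-t\psi(z)}$. Put $T_B=\inf\{t>0:X_t\in B\}$. A nearly Borel set $B$ is *thin* if $P_x(T_B=0)=0$ for all $x$, and *polar* if $P_x(T_B<\infty)=0$ for all $x$. A set is *semipolar* if countably many thin sets cover it.

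For an initial law $\mu$, let $(H_\mu)$ be the statement that $P_\mu(T_B<\infty)=0$ for every thin $B$. By translation invariance, (H) is $(H_{\delta_0})$. When $\mu$ is equivalent to Lebesgue measure we write $(H_m)$. Always (H) implies $(H_m)$, and the two are equivalent if $X$ has resolvent densities [HS4, §2.2].

Bertoin [B, p. 70] describes the question of which Lévy processes satisfy (H) as the major open problem of their potential theory.

### Previous results

- **Sufficient conditions.** Kanda [K1] and Forst [Fo] proved (H) under a sector condition. Rao [R] proved it when resolvent densities exist and $|1+\psi|\le(1+\operatorname{Re}\psi)f(1+\operatorname{Re}\psi)$, with $f$ increasing and $\int^\infty d\lambda/(\lambda f(\lambda))=\infty$. For extensions see [HSZ, HS2, HS3].
- **Equivalent conditions.** Kanda [K2] characterised (H) through the $\lambda$-capacities of compact sets, assuming bounded continuous transition densities. Hu, Sun and Zhang [HSZ, Theorem 5.1], building on [R], characterised it through the $\lambda$-energies of measures, assuming resolvent densities.
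- **Bounded variation.** Zero drift is necessary [HS1, HSW]. It is sufficient for special subordinators and for locally quasi-stable subordinators [HSZ].
- **Counterexamples.** In December 2026 Sun [S1] constructed a driftless subordinator that fails (H). In [S2] he gave counterexamples with Lévy density between any two distinct powers, and showed that independent sums need not preserve (H). These examples have bounded variation.

So nonzero drift is not the only obstruction. These results do not describe the full class of exceptions.

### New results

For measurable $f:[0,\infty)\to\mathbb R$ put
$$e_f(t,h)=\frac1h\int_0^h 1\wedge\frac{|f(t+r)-f(t)-r|}{h}\,dr .$$
Say that $f$ has *unit speed at $t$* if $e_f(t,h)\to0$ as $h\downarrow0$. Equivalently, its approximate right derivative at $t$ is $1$.

A Borel function $\tau:\mathbb R^d\to\mathbb R$ is a **$\mu$-clock** if, with positive $P_\mu$-probability, $t\mapsto\tau(X_t)$ has unit speed on a set of times of positive Lebesgue measure.

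**Theorem 1.** *For every Lévy process in $\mathbb R^d$ and every initial law $\mu$, $(H_\mu)$ fails if and only if there is a $\mu$-clock. In particular, (H) fails if and only if the process started at $0$ has a clock.*

No density assumption is made. Thus Getoor's description of the exceptions is correct up to a measurable change of variable.

The next result is a test in terms of $\psi$ alone. Put
$$\delta(\lambda)=\frac1\lambda\inf_{z\in\mathbb R^d}|\psi(z)-i\lambda|,\qquad I_\gamma=\int_1^\infty\delta(\lambda)^\gamma\,\frac{d\lambda}\lambda .$$
Since $\psi(-z)=\overline{\psi(z)}$, the sign of $i\lambda$ is immaterial.

**Theorem 2.** *(a) If $I_1=\infty$, then $(H_m)$ holds.*

*(b) If $I_{1/2}<\infty$, then $(H_m)$ and (H) fail.*

Part (a) contains Rao's theorem, whose hypothesis gives $\delta(\lambda)\ge\min\{\frac12,\frac1{2f(2\lambda)}-\frac1\lambda\}$. To my knowledge, part (b) is the first general converse of this kind. For example, $(H_m)$ holds if $\delta(\lambda)\ge c/\log\lambda$ for large $\lambda$, and fails if $\delta(\lambda)=O((\log\lambda)^{-2-\epsilon})$.

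**Theorem 3.** *Suppose that $\operatorname{Re}\psi(y)\le C(1+\operatorname{Re}\psi(z))$ whenever $|y|\le|z|$. Then $(H_m)$ fails if and only if $X$ has bounded variation and nonzero drift.*

**Corollary 4.** *Let $d=1$. Suppose that near $0$ the measure $\nu$ has a density $j$, and that $j(x)+j(-x)$ is comparable to a nonincreasing function for small $x>0$. Then (H) fails if and only if $X$ has bounded variation and nonzero drift.*

This covers all real self-decomposable Lévy processes and all subordinators with decreasing Lévy density.

**Theorem 5.** *(a) There is a real Lévy process of unbounded variation, with smooth transition densities, that fails (H).*

*(b) There is a planar Lévy process that fails (H) although every one-dimensional projection satisfies (H). Its coordinates are independent driftless subordinators with completely monotone Lévy densities.*

Hu and Sun [HS3, §2.1] reduced the problem on the line to two cases. Sun's examples belong to one, and (a) gives a counterexample in the other. Part (b) disproves the converse of the projection lemma [HS3, Lemma 3.4].

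### Method

Albrecher and Ivanovs [AI] replace continuous monitoring by a Poisson observer whose rate depends on a Markov environment. This turns a hitting problem into an occupation-time problem, which they solve spectrally.

Our argument for a thin set can be described in similar terms. Take two independent copies $X,X'$ and observe at rate $\omega(X_t+X'_s)$, so that each copy is the environment of the other. The observer's intensity treats the two time parameters symmetrically, and the symmetry survives in the limit of continuous monitoring. It forces the hitting time along a frozen path of $X'$ to decrease at unit speed along $X$.

Our choice of rate is a form of Meyer's approximate Laplacian [M]. Using $X_t+X'_s$ to study $X$ has precedents such as [KX]. Section 5 refines Rao's energy method. Particular processes whose state reveals the time appear in [Fi] and [S2, §1.1].

## 2. Preliminaries

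We use three standard facts.

**(F1)** For nearly Borel $B$, the function $x\mapsto E_xe^{-T_B}$ is nearly Borel and a.s. right-continuous along paths. If $P_\mu(T_B<\infty)>0$, the same holds for some compact subset of $B$ [BG, §§I.10, II.2].

**(F2)** A square-integrable martingale of the filtration of $X$ is a.s. continuous wherever $X$ is. Indeed, the martingale with terminal value $\exp(i\sum z_j\cdot X_{t_j})$ is $\exp(i\sum z_j\cdot X_{t_j\wedge t})$ times a continuous deterministic function. These terminal values span a dense subspace of $L^2$, and Doob's inequality gives the general case.

**(F3)** For compact $K$, there is one Borel functional of the path that equals $T_K$ a.s. from every starting point. Indeed, by quasi-left-continuity, the first entrance into $K$ after time $\epsilon$ is a.s. the limit of the entrance times into open neighbourhoods of $K$. We use this version of $T_K$.

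All measures are completed, so projections of Borel sets are measurable. We write $|A|$ for Lebesgue measure.

The quantity $e_f(t,h)$ is continuous in $h>0$, and $e_f(t,h)\le4e_f(t,h')$ for $h\le h'\le2h$. Moreover
$$1\wedge\frac{|f(t+h)-f(t)-h|}{h}\le e_f(t+h,h)+4e_f(t,2h).\tag{1}$$
To see this, write
$$f(t+h)-f(t)-h=[f(t+h+r)-f(t)-(h+r)]-[f(t+h+r)-f(t+h)-r]$$
and average over $r\in(0,h)$.

## 3. A clock produces a thin set that is hit

Let $\tau$ be a $\mu$-clock and $f(t)=\tau(X_t)$. Let $G$ be the Borel set of $x$ such that, $P_x$-a.s., $f$ has unit speed at $0$. Off $G$ this event has probability zero, by Blumenthal's law. By the Markov property and Fubini, a.s., for almost every $t$, $f$ has unit speed at $t$ exactly when $X_t\in G$. Hence $U(G)>0$, where $U=\int_0^\infty e^{-t}P_\mu(X_t\in\cdot)\,dt$.

On $G$ we have $E_x\sup_{h\le h_0}e_f(0,h)\to0$ as $h_0\downarrow0$. By Lusin's theorem there are $h_0>0$ and a compact $G_0\subset G$ such that $U(G_0)>0$, $\tau|_{G_0}$ is continuous, and
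$$E_x\sup_{h\le h_0}e_f(0,h)\le\tfrac1{10}\qquad(x\in G_0).\tag{2}$$
The sets $K_c=G_0\cap\{\tau=c\}$, $c\in\mathbb R$, are compact.

**Every $K_c$ is thin.** By right-continuity we need only consider starting points $x\in K_c$. Let $S=\inf\{t\ge\epsilon:X_t\in K_c\}$. If $S<\infty$, then $f(S)=f(0)$, so (1) gives $1\le e_f(S,S)+4e_f(0,2S)$. By (2) and the strong Markov property,
$$P_x(S\le h_0/2)\le\tfrac1{10}+\tfrac4{10}.$$
Letting $\epsilon\downarrow0$ gives $P_x(T_{K_c}=0)\le\frac12$. By Blumenthal's law this probability is $0$.

**Some $K_c$ is hit.** With positive probability, the times $t>0$ at which $X_t\in G_0$ and $f$ has unit speed form a set of positive measure. For some $h_1>0$, this set has a subset $D$ of positive measure and diameter at most $h_1$, on which $e_f(t,h)\le\frac1{10}$ for all $h\le2h_1$.

By (1), $f(t')-f(t)\ge(t'-t)/2$ for $t<t'$ in $D$. So $f(D)$ has positive outer measure. Since $f(D)\subset\{c:T_{K_c}<\infty\}$, Fubini gives
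$$\int_{\mathbb R}P_\mu(T_{K_c}<\infty)\,dc>0 .$$
Thus $(H_\mu)$ fails. This proves one direction of Theorem 1.

## 4. A thin set that is hit produces a clock

Suppose that $B$ is thin and $P_\mu(T_B<\infty)>0$. Since $E_xe^{-T_B}<1$ everywhere, the set $B\cap\{x:E_xe^{-T_B}\le a\}$ is hit with positive probability for some $a<1$. By (F1) there is a compact thin set $K$ such that
$$P_\mu(T_K<\infty)>0,\qquad v(x):=E_xe^{-T_K}\le a\quad(x\in K).$$

Let $0<T_1<T_2<\cdots$ be the successive visits to $K$, set to $\infty$ once they are exhausted. The strong Markov property gives $E_xe^{-T_n}\le a^{n-1}v(x)$. So $T_n\to\infty$, and these are all the visits at positive times. For $p\ge1$ put
$$N_p=\sum_ne^{-pT_n},\qquad u_p(x)=E_xN_p\le C_Kv(x)\le C_K,\qquad C_K=\frac1{1-a}.$$

From every starting point, $X$ spends zero time in $K$. The compensation formula therefore gives
$$E_x\#\{t:\Delta X_t\ne0,\ X_t\in K\}=\int\nu(dy)\,E_{x+y}\int_0^\infty1_K(X_t)\,dt=0 .$$
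By (F2), *every bounded martingale is continuous at each finite $T_n$.*

### 4.1 The observer

Let the observer inspect the process at rate $\omega_q(X_t)$, where $\omega_q=qu_q$. The next lemma says that its intensity converges weakly to the counting measure of the visits to $K$.

**Lemma 6.** *For all $x$, all $p\ge1$ and every bounded path functional $\xi$,*
$$\lim_{q\to\infty}E_x\Big[\xi\int_0^\infty e^{-pt}\omega_q(X_t)\,dt\Big]=E_x[\xi N_p].$$
*For $q\ge2p$, the expectation on the left has modulus at most $2C_K\|\xi\|_\infty$.*

*Proof.* Let $\xi_t=E_x[\xi\mid\mathcal F_t]$. By the Markov property,
$$E_x[\xi\,\omega_q(X_t)]=E_x\Big[\xi_t\sum_{n:\,T_n>t}qe^{-q(T_n-t)}\Big].$$
So the expectation in the lemma equals
$$E_x\sum_{n:\,T_n<\infty}e^{-pT_n}\int_0^{T_n}qe^{-(q-p)(T_n-t)}\xi_t\,dt .$$
The inner integral has modulus at most $2\|\xi\|_\infty$ and tends to $\xi_{T_n-}=\xi_{T_n}$. Apply dominated convergence and optional stopping. ∎

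### 4.2 Exchanging the process and its environment

Let $X$ have law $P_\mu$, and let $X'$ be independent of $X$ with law $P_0$. Put
$$Z=\{(t,s)\in(0,\infty)^2:X_t+X'_s\in K\}.$$
Define two random measures by counting along vertical and along horizontal lines:
$$M_1(\Gamma)=\int\#\{s:(t,s)\in Z\cap\Gamma\}\,dt,\qquad M_2(\Gamma)=\int\#\{t:(t,s)\in Z\cap\Gamma\}\,ds .$$

**Lemma 7.** *Almost surely, $M_1=M_2$.*

*Proof.* Let $\xi$ and $\xi'$ be bounded functionals of $X$ and of $X'$ respectively, and let $p,p'\ge1$. Consider
$$J_q=E\Big[\xi\xi'\iint e^{-pt-p's}\,\omega_q(X_t+X'_s)\,dt\,ds\Big].$$
Condition on $X$, fix $t$, and apply Lemma 6 to $s\mapsto X_t+X'_s$. By dominated convergence,
$$J_q\to E\Big[\xi\xi'\int e^{-pt-p's}\,dM_1\Big].$$
Now condition instead on $(X_0,X')$, fix $s$, and apply Lemma 6 to $t\mapsto X_t+X'_s$. This gives the same formula with $M_2$.

Since $\xi$ and $\xi'$ are arbitrary, the integrable variables $\int e^{-pt-p's}dM_i$, $i=1,2$, agree a.s. Integer values of $p,p'$ suffice to determine the finite measures $e^{-t-s}M_i$. ∎

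### 4.3 The hitting time is monotone on a large set

Let $F(t)$ be the hitting time of $K$ by the path $s\mapsto X_t+X'_s$.

**Lemma 8.** *With positive probability there is a compact $D\subset(0,\infty)$ with $|D|>0$ such that $F|_D$ is finite, continuous and nonincreasing, and its graph lies in $Z$.*

*Proof.* We have $P(F(t)<\infty)\ge P_\mu(t<T_K<\infty)$, which is positive for small $t$. So $|\{F<\infty\}|>0$ with positive probability.

Fix $a'\in(a,1)$ and $t>0$. We claim that a.s. on $\{F(t)<\infty\}$, we have $(t,F(t))\in Z$ and there is an integer $n>1/F(t)$ such that
$$v(X_t+X'_s)>a'\quad\text{for }F(t)-\tfrac1n<s<F(t),\tag{3}$$
$$v(X_{t'}+X'_{F(t)})<a'\quad\text{for }t<t'<t+\tfrac1n.\tag{4}$$

The point $(t,F(t))$ lies in $Z$ because $K$ is closed and thin.

For (3), note that under any $P_y$,
$$E_y[e^{-T_K}\mid\mathcal F_s]=e^{-s}v(X_s)1_{\{s<T_K\}}+e^{-T_K}1_{\{s\ge T_K\}}.$$
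The right side is right-continuous by (F1). This martingale is continuous at $T_K$, so $v(X_s)\to1$ as $s\uparrow T_K$ on $\{T_K<\infty\}$. Apply this to the path $X_t+X'$.

For (4), condition on $X'$ and on $X$ up to time $t$. Then $r\mapsto X_{t+r}+X'_{F(t)}$ is a copy of the process started in $K$, where $v\le a$. Right-continuity in (F1) gives (4), and the claim follows.

By Fubini, a.s. the claim holds for almost every $t$ with $F(t)<\infty$. Suppose $|\{F<\infty\}|>0$. By countable decomposition and Lusin's theorem, we find $n$ and a compact $D$ with $|D|>0$ such that:

- the claim holds throughout $D$ with this $n$;
- $F|_D$ is continuous;
- $D$ and $F(D)$ have diameter less than $1/n$.

Suppose $t<t'$ lie in $D$ and $F(t)<F(t')$. Then $v(X_{t'}+X'_{F(t)})$ exceeds $a'$ by (3) at $t'$, and is less than $a'$ by (4) at $t$. This is impossible, so $F|_D$ is nonincreasing. ∎

### 4.4 End of the proof of Theorem 1

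Take $D$ as in Lemma 8. For Borel $A\subset D$, let $\Gamma_A\subset Z$ be the graph of $F$ over $A$. Then $M_1(\Gamma_A)=|A|$. A monotone function takes only countably many values more than once, so $M_2(\Gamma_A)=|F(A)|$. By Lemma 7,
$$|F(A)|=|A|\qquad\text{for all Borel }A\subset D.$$

Extend $-F|_D$ linearly across the gaps of $D$ to a continuous nondecreasing function $g$. Its Stieltjes measure is $A\mapsto|g(A)|$, which coincides with Lebesgue measure on $D$. Hence $g'=1$ a.e. on $D$. At every density point of $D$ where $g'=1$, the function $-F$ has unit speed, whatever its values off $D$.

For a path $w$, define $\tau_w(x)=-T_K(x+w)$ when this is finite, and $\tau_w(x)=0$ otherwise. By (F3) this is jointly Borel. We have shown that, with positive probability, $t\mapsto\tau_{X'}(X_t)$ has unit speed on a set of positive measure. By independence and Fubini, $\tau_w$ is a $\mu$-clock for some fixed $w$. ∎

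## 5. Proof of Theorem 2(a)

**Lemma 9.** *If $(H_m)$ fails, there are $\Lambda>1$ and points $z_k$, defined for all large $k$, such that*
$$\Lambda^k<|\psi(z_k)|\le\Lambda^{k+1},\qquad\sum_k\Lambda^{-k}\big(1+\operatorname{Re}\psi(z_k)\big)<\infty .$$

*Proof.* Take $K$ from Section 4, with $\mu$ equivalent to Lebesgue measure. Write $(P_t)$ for the semigroup and $U^p$ for the resolvent.

Let $O$ be a ball containing the unit neighbourhood of $K$. Then $U^11_O\ge v\cdot\inf_KU^11_O$, and the infimum is positive. So $v$ is integrable, and $c:=\|u_1\|_1\in(0,\infty)$.

The Markov property gives $u_1=u_p+(p-1)U^1u_p$. Integrating, and taking Fourier transforms $\hat u(z)=\int e^{-iz\cdot x}u(x)\,dx$, we obtain
$$\|u_p\|_1=c/p,\qquad(p+\psi)\hat u_p=(1+\psi)\hat u_1 .$$
Put $\rho(dz)=(2\pi)^{-d}|(1+\psi)\hat u_1|^2dz$. We prove three estimates for $\rho$.

First, by Plancherel, $\int|p+\psi|^{-2}d\rho=\|u_p\|_2^2\le C_Kc/p$. Hence
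$$\rho(|\psi|\le r)\le4C_Kc\,r\qquad(r\ge1).\tag{5}$$

Second, $u_1-e^{-t}P_tu_1$ is nonnegative with integral at most $ct$. Therefore
$$\int\frac{\operatorname{Re}(1-e^{-t(1+\psi)})}{|1+\psi|^2}\,d\rho=\langle u_1,u_1-e^{-t}P_tu_1\rangle\le C_Kc\,t .$$
Divide by $t$ and apply Fatou's lemma:
$$\int\frac{1+\operatorname{Re}\psi}{|1+\psi|^2}\,d\rho<\infty.\tag{6}$$

Third, let $V_q=\int_0^\infty e^{-pt}\omega_q(X_t)\,dt$. Invariance of Lebesgue measure gives
$$\int E_xV_q^2\,dx=\frac1p\langle\omega_q,U^p\omega_q\rangle=\frac1p\int\operatorname{Re}\Big(\frac1{p+\psi}\Big)\frac{q^2}{|q+\psi|^2}\,d\rho .$$
Lemma 6 with $\xi=N_p\wedge n$, together with Cauchy–Schwarz, gives $E_xN_p^2\le\liminf_qE_xV_q^2$. Also $N_p^2\ge N_{2p}$ and $q\le|q+\psi|$. By Fatou's lemma,
$$\int\frac{p+\operatorname{Re}\psi}{|p+\psi|^2}\,d\rho\ge p\|u_{2p}\|_1=\frac c2.\tag{7}$$

By (6) and dominated convergence, the term with $\operatorname{Re}\psi$ in (7) tends to $0$ as $p\to\infty$. So $p\int|p+\psi|^{-2}d\rho\ge c/4$ for large $p$.

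Let $L=160C_K$, and note that $|p+\psi|\ge\max(p,|\psi|)$. By (5), the region $|\psi|\le p/L$ contributes at most $4C_Kc/L$ to $p\int|p+\psi|^{-2}d\rho$. By (5) applied on dyadic shells, the region $|\psi|>Lp$ contributes at most $16C_Kc/L$. Hence
$$\rho(p/L<|\psi|\le Lp)\ge cp/8\qquad\text{for large }p.$$

Put $\Lambda=L^2$. For large $k$, the shell $S_k=\{\Lambda^k<|\psi|\le\Lambda^{k+1}\}$ has $\rho(S_k)\ge c\Lambda^k/8$. So (6) gives $\sum_k\Lambda^{-k}\inf_{S_k}(1+\operatorname{Re}\psi)<\infty$. Choose $z_k\in S_k$ attaining the infimum within a factor of two. ∎

**Lemma 10.** *Let $\Lambda>1$ and $0<\gamma\le1$. Suppose $|\psi(z_k)|\asymp\Lambda^k$, and put $\varepsilon_k=\Lambda^{-k}\operatorname{Re}\psi(z_k)$. If $\sum\varepsilon_k^\gamma<\infty$, then $I_\gamma<\infty$.*

*Proof.* We have
$$\psi(y)+\psi(z)-\psi(y+z)=-y\cdot Qz+\int(1-e^{iy\cdot x})(1-e^{iz\cdot x})\,\nu(dx).$$
By Cauchy–Schwarz this has modulus at most $2\sqrt{\operatorname{Re}\psi(y)\operatorname{Re}\psi(z)}$. By induction,
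$$\Big|\psi\Big(\sum_jy_j\Big)-i\sum_j\operatorname{Im}\psi(y_j)\Big|\le\Big(\sum_j\sqrt{\operatorname{Re}\psi(y_j)}\Big)^2.\tag{8}$$

Since $\varepsilon_k\to0$, after changing the signs of some $z_k$ we have $b_k:=\operatorname{Im}\psi(z_k)\asymp\Lambda^k$ for $k\ge k_0$. Let $n\ge k_0$ and $\lambda\in[\Lambda^n,\Lambda^{n+1}]$. The greedy algorithm writes
$$\lambda=\sum_{k=k_0}^nm_kb_k+O(1)$$
with uniformly bounded integers $m_k\ge0$. Apply (8) to $\sum m_kz_k$, and then Cauchy–Schwarz:
$$\delta(\lambda)\le C\Lambda^{-n}+C\Lambda^{-n}\Big(\sum_{k\le n}\sqrt{\varepsilon_k\Lambda^k}\Big)^2\le C\Lambda^{-n}+C'\sum_{k\le n}\varepsilon_k\Lambda^{-(n-k)/2}.$$
Raise to the power $\gamma$, use subadditivity, and sum over $n$. ∎

Lemmas 9 and 10 show that failure of $(H_m)$ implies $I_1<\infty$. This is Theorem 2(a).

## 6. Proof of Theorem 2(b)

We construct a clock. Since $I_{1/2}=\int_1^2\sum_{k\ge0}\delta(2^k\lambda)^{1/2}\,d\lambda/\lambda$, the sum is finite for some $\lambda=2\pi\kappa\in[1,2]$. So there are $\zeta_k\in\mathbb R^d$, $k\ge0$, such that
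$$\varepsilon_k:=2^{-k}\big|\psi(2\pi\zeta_k)+2\pi i\kappa2^k\big|\quad\text{satisfies}\quad\sum_k\sqrt{\varepsilon_k}<\infty .$$

Let $R_k(t)\in[-\frac12,\frac12)$ be congruent modulo $1$ to $\zeta_k\cdot(X_t-X_0)-\kappa2^kt$. Since $8r^2\le1-\cos2\pi r$ for $|r|\le\frac12$,
$$8\,ER_k(t)^2\le\big|1-e^{-t(\psi(2\pi\zeta_k)+2\pi i\kappa2^k)}\big|\le2^kt\,\varepsilon_k.\tag{9}$$

Put $w_0=\zeta_0$ and $w_k=\zeta_k-2\zeta_{k-1}$ for $k\ge1$. Let $\theta_0,\theta_1,\dots$ be independent uniform variables on $[0,1)$, independent of $X$. With $\{\cdot\}$ denoting the fractional part, define
$$\tau(x)=\frac1\kappa\sum_{k\ge0}2^{-k}\{w_k\cdot x+\theta_k\},\qquad f(t)=\tau(X_t).$$

Fix $t$. Put $d_0=\kappa t+R_0(t)$ and $d_k=R_k(t)-2R_{k-1}(t)$ for $k\ge1$. Then $w_k\cdot(X_t-X_0)\equiv d_k\pmod1$. By telescoping, $\sum_k2^{-k}d_k=\kappa t$.

Put $\varphi_k=\{w_k\cdot X_0+\theta_k\}$ and $\ell_k=\lfloor\varphi_k+d_k\rfloor$. Between times $0$ and $t$, the $k$-th fractional part changes by $d_k-\ell_k$. Therefore
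$$f(t)-f(0)-t=-\frac1\kappa\sum_k2^{-k}\ell_k .$$
Because the $\ell_k$ are integers,
$$1\wedge\frac{|f(t)-f(0)-t|}h\le\sum_k\Big(1\wedge\frac{2^{-k}}{\kappa h}\Big)|\ell_k| .$$

Given $X$, the variable $\varphi_k$ is uniform, so $\ell_k$ has constant sign and mean $d_k$. Thus $E|\ell_k|=E|d_k|$. Using (9) for $t\le h=2^{-n}$, we get
$$Ee_f(0,2^{-n})\le C2^{-n}+C\sum_k2^{-|k-n|/2}\sqrt{\varepsilon_k}.$$
This is summable in $n$. Hence a.s. $e_f(0,2^{-n})\to0$, and $f$ has unit speed at $0$.

Let $\mu$ be the standard Gaussian law. By Fubini, we can fix $(\theta_k)$ so that, for Lebesgue-almost every $x$, $f$ has unit speed at $0$ $P_x$-a.s. Under $P_\mu$ every $X_t$ has a density. By the Markov property, a.s. $f$ has unit speed at almost every $t$. So $\tau$ is a $\mu$-clock, and Theorem 1 applies. ∎

## 7. Proofs of Theorem 3 and Corollary 4

**Proof of Theorem 3.** Suppose $X$ has bounded variation and drift $b\ne0$. Then $(X_t-X_0)/t\to b$ a.s. as $t\downarrow0$ [Sa, Theorem 43.20]. So $x\mapsto b\cdot x/|b|^2$ is a clock, and $(H_m)$ fails.

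Conversely, suppose $(H_m)$ fails. For $r>0$ put
$$\Phi(r)=r^2\operatorname{tr}Q+\int(1\wedge r^2|x|^2)\,\nu(dx).$$
This function is nondecreasing, and $\Phi(2r)\le4\Phi(r)$. The average of $\operatorname{Re}\psi$ over the ball of radius $r$ is at least $c_d\Phi(r)$. So the hypothesis gives $\Phi(|z|)\le C(1+\operatorname{Re}\psi(z))$. With $z_k$ from Lemma 9, the numbers $\eta_k=\Lambda^{-k}\Phi(2|z_k|)$ are therefore summable.

Define $b(r)\in\mathbb R^d$ by
$$\psi(z)=-ib(r)\cdot z+\tfrac12z\cdot Qz+\int\big(1-e^{iz\cdot x}+iz\cdot x\,1_{\{|x|\le1/r\}}\big)\,\nu(dx).$$
Put $B_j=2^j|b(2^j)|$ and $\Phi_j=\Phi(2^j)$. Taylor's formula and the bound $|b(2r)-b(r)|\le4\Phi(r)/r$ give
$$|\psi(z)|\le B_j+2\Phi_j\quad(|z|\le2^j),\qquad|B_{j+1}-2B_j|\le8\Phi_j.\tag{10}$$

Note that $|z_k|\to\infty$. For large $k$, take $j$ with $|z_k|\le2^j<2|z_k|$. By (10), $B_j\ge\Lambda^k/2$. Let $j_k$ be the least $j\ge0$ with $B_j\ge\Lambda^k/2$. Then $j_k$ is nondecreasing, $j_k\to\infty$, and $\Phi_{j_k}\le\eta_k\Lambda^k$.

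For large $k$ and $j_{k-1}\le j<j_k$, we thus have $8\Phi_j\le\Lambda^{k-1}/4$. Induction in (10) gives
$$B_j\ge(3/2)^{j-j_{k-1}}\Lambda^{k-1}/2 .$$
So the sum of $\Phi_j/B_j$ over this range is at most $6\Lambda\eta_k$. It follows that $\sum\Phi_j/B_j<\infty$, summed over all large $j$.

By (10), $|B_{j+1}/(2B_j)-1|\le4\Phi_j/B_j$. Hence $|b(2^j)|=2^{-j}B_j$ converges to some $\beta\in(0,\infty)$, and consequently $\sum_j2^{-j}\Phi_j<\infty$. This forces $Q=0$ and $\int(1\wedge|x|)\,\nu(dx)<\infty$. So $X$ has bounded variation, and its drift $\lim_{r\to\infty}b(r)$ has norm $\beta\ne0$. ∎

**Proof of Corollary 4.** A nonnegative nonincreasing function on $(0,x_0)$ is a mixture of indicators $1_{(0,s)}$. Also
$$\int_0^s(1-\cos zx)\,dx\asymp s\,(1\wedge z^2s^2),$$
and the right side increases with $|z|$. Jumps of size at least $x_0$ contribute $O(1)$ to $\operatorname{Re}\psi$. So Theorem 3 applies.

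If $Q>0$ or $\nu$ is infinite, then $X_t$ has a density [Sa, Theorem 27.7], and (H) is equivalent to $(H_m)$. Otherwise $X$ is a compound Poisson process plus a drift. If the drift is nonzero, (H) fails by Theorem 3. If it is zero, only the empty set is thin. ∎

## 8. Proof of Theorem 5

**(a)** We use the scales $a_k=2^{2^k}$ of Sun's atomic example [S2, §1.1], with different rates and an added symmetric part. Note that $a_{k+1}=a_k^2$. Put
$$\psi(z)=\sum_{k\ge1}8^ka_k\big(1-e^{iz/a_{k+1}}\big)+\sum_{k\ge1}4^ka_{k+1}\big(1-\cos(z/a_{k+1})\big).$$
The Lévy measure of the first sum has finite first moment. That of the second has second moment $\sum4^k/a_{k+1}<\infty$ and first absolute moment $\sum4^k=\infty$. So $\psi$ is the exponent of a process of unbounded variation.

For $\pi a_n\le|z|\le\pi a_{n+1}$, the $n$-th term of the second sum is at least $2\cdot4^n$. Hence $\operatorname{Re}\psi(z)\ge c\log^2|z|$ for large $|z|$, and the transition densities are smooth.

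At $z_n=2\pi a_n$, all terms with $k<n$ vanish. The terms with $k>n$ sum to $O(1)$. The two terms with $k=n$ then give
$$\psi(z_n)=-2\pi i\,8^n+O(4^n).$$
Lemma 10 with $\Lambda=8$ gives $I_{1/2}<\infty$. By Theorem 2(b), (H) fails.

**(b)** Put $c_n=4^{n^2}$. Let $X^1,X^2$ be independent driftless subordinators with exponents
$$\psi_l(z)=\sum_{n\ge1,\ n\equiv l\ (\mathrm{mod}\ 2)}c_n\log(1-iz/c_n^2),\qquad l=1,2.$$
Their Lévy densities $x^{-1}\sum c_ne^{-c_n^2x}$ are completely monotone, and their means $\sum c_n^{-1}$ are finite. Every linear combination of $X^1$ and $X^2$ is driftless and meets the hypothesis of Corollary 4. So it satisfies (H).

Let $n\ge3$ and $\sqrt{c_{n-2}c_{n-1}}\le\lambda\le\sqrt{c_{n-1}c_n}$. Take $l\equiv n\pmod 2$ and evaluate $\psi_l$ at $z=\lambda c_n$.

- The $n$-th term is $-i\lambda+O(\lambda^2/c_n)$.
- The earlier terms sum to $O(n^2c_{n-2})$.
- The later terms sum to $O(\lambda c_n/c_{n+2})$.

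So for the pair $(X^1,X^2)$ we have $\delta(\lambda)\le Cn^24^{-n}$ on this interval. Its logarithmic length is $O(n)$, and these intervals cover a half-line. Thus $I_{1/2}<\infty$, and the pair fails (H). ∎

**Scope.** Theorem 1 is necessary and sufficient for every Lévy process, but it is not a formula in the Lévy triplet. The explicit test in Theorem 2 does not decide the case $I_1<\infty=I_{1/2}$. Theorem 3 decides that case when $\operatorname{Re}\psi$ is almost increasing.
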